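\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf{C}}

\title[\'Etale endomorphisms and weakly special manifolds]{\'Etale endomorphisms and weakly special manifolds with no rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under abundance and a conjecture on rational curves in Calabi--Yau varieties, Broder and Campana proved that the weakly special projective manifolds without rational curves are the \'etale quotients of Abelian varieties. We give a short proof of this theorem, and of the unconditional structure theorem behind it. In the absence of rational curves, a multiplication map on the fibres of the Iitaka fibration extends to an \'etale endomorphism of the manifold. Lifting loops through its iterates produces a finite \'etale cover which is an Abelian group scheme. The proof needs neither degenerations of Abelian varieties nor Koll\'ar's theorem on Abelian fibrations.
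\end{abstract}

\maketitle

\section{Definitions, Terminology}

We work over $\C$. Varieties and manifolds are irreducible, and `generic' refers to a dense Zariski open set.

\begin{definition}
A projective manifold is \emph{weakly special} if none of its finite \'etale covers fibres rationally over a variety of general type of positive dimension.
\end{definition}

\emph{Rational} and \emph{entire curves} are non-constant holomorphic maps from $\mathbf P^1$ and from $\C$, respectively. An \emph{\'etale quotient} of an Abelian variety $A$ is a manifold having $A$ as a finite \'etale cover. It has no rational curve, since its universal cover is a vector space.

By a \emph{fibration} we mean a surjective morphism of normal projective varieties whose fibres are connected. When $K_X$ is semi-ample, its multiples define the \emph{Moishezon--Iitaka fibration} $f:X\to Z$, and $K_X\sim_{\mathbf Q}f^*H$ for an ample $\mathbf Q$-divisor $H$ (see also Remark~\ref{iitaka}). An \emph{Abelian group scheme} is a smooth family of Abelian varieties with a section.

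We often use Abelian varieties without choosing an origin. Integral combinations of points whose coefficients add up to $1$ still make sense, and are respected by all isomorphisms of varieties. If $w$ is a tangent vector at a point $s$, then $s+w$ denotes its image under the exponential map at $s$.

\section{Statements}

We give a new proof of the following result of Broder and Campana \cite[Theorem 2.1]{BC}. The two conjectures are recalled below.

\begin{theorem}\label{main}
Suppose that Conjectures~\ref{abund} and \ref{CY} hold, and let $X$ be a projective manifold of positive dimension. Then (I) and (II) are equivalent:
\begin{itemize}
\item[(I)] $X$ is weakly special and has no rational curve.
\item[(II)] Some finite \'etale cover of $X$ is an Abelian variety.
\end{itemize}
Suppose in addition Lang's conjecture [L], that no entire curve is Zariski dense in a variety of general type. Then they are equivalent to:
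\begin{itemize}
\item[(III)] $X$ has a Zariski dense entire curve, but no rational curve.
\end{itemize}
\end{theorem}

Most of the work goes into an unconditional statement. For the Moishezon--Iitaka fibration it is \cite[Theorem 2.2]{BC}.

\begin{theorem}\label{Main}
Let $f:X\to Z$ be any fibration with $X$ smooth. Suppose that the generic fibres are birational to \'etale quotients of Abelian varieties, and that $f$ contracts no rational curve.

1. There are a finite \'etale cover $u:X'\to X$, an Abelian group scheme $f':X'\to Z'$ over a projective manifold, and a generically finite morphism $v:Z'\to Z$ such that $v\circ f'=f\circ u$.

2. If $K_X$ has degree zero on the curves contracted by $f$, in particular if $f$ is the Moishezon--Iitaka fibration, then $v$ is finite.
\end{theorem}

Only the first assertion is needed for Theorem~\ref{main}, by way of:

\begin{corollary}\label{cor}
Under Conjectures~\ref{abund} and \ref{CY}, every projective manifold without rational curves has a finite \'etale cover which is an Abelian group scheme over a manifold of general type (possibly a point).
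\end{corollary}

The conjectures are those of \cite{BC}. A \emph{terminal model} is a projective variety with terminal singularities and semi-ample canonical divisor.

\begin{conjecture}\label{abund}
Every non-uniruled projective manifold $X$ is birational to a terminal model, and is itself one when $K_X$ is nef.
\end{conjecture}

\begin{conjecture}\label{CY}
A terminal model with torsion canonical bundle either is the image of an Abelian variety under a finite map, or has a Zariski dense set of rational curves.
\end{conjecture}

We use only the last clause of Conjecture~\ref{abund}, and only the smooth case of Conjecture~\ref{CY}. A proof of that clause is announced in the preprint \cite{OAI}, on which we do not rely.

\medskip

{\bf Earlier work.} The proof in \cite{BC} follows H\"oring's treatment of manifolds with nef cotangent bundle \cite{Ho}. It obtains equidimensionality from \cite{Ka}, and determines the singular fibres in codimension one by an argument of Alexeev based on Mumford's degenerations \cite{Mu}. The \'etale cover and the group scheme then come from Koll\'ar's theorem \cite[Theorem 6.3]{Ko93}. To reach Theorem~\ref{main}, it also uses that compact subvarieties of the moduli space of Abelian varieties are of general type.

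None of these results enters our proof of Theorem~\ref{main}. We write down the cover explicitly over an open subset of $Z$, and show that it is unramified over all of $X$ by lifting loops through an endomorphism (Claim~2). This is the main new point, and it requires no information on the singular fibres. The outside results we use are classical: elimination of indeterminacy, Riemann's existence theorem, Chevalley's theorem on algebraic groups, and Mori's theorem that $K_X$ is nef if $X$ has no rational curve.

Several ingredients are borrowed. Multiplication maps on torsors are standard, and their analogues on compact flat manifolds are due to Epstein and Shub \cite{ES}. Claim~1 is a relative form of the argument of Iitaka and Fujimoto \cite[Lemma 2.3]{Fu}. Fujimoto and Nakayama \cite{Fu,FN} showed that a threefold with $\kappa\geq0$ and a non-invertible surjective endomorphism has a finite \'etale cover which is an Abelian group scheme; this is the closest precedent for our method. Fixed points of endomorphisms of torus fibrations are used in \cite{HP}. The group law on the smooth locus in Claim~3 is the familiar one from the theory of N\'eron models \cite{BLR}; see \cite{Kim,Ko25} for recent developments.

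\section{Proof of Theorem \ref{Main}}

The absence of rational curves is exploited mainly through a well-known lemma.

\begin{lemma}\label{ext}
Let $X\to Z$ be a morphism of projective varieties contracting no rational curve, and let $M$ be a smooth variety with a morphism to $Z$. Then every rational map $M\dashrightarrow X$ over $Z$ is regular.
\end{lemma}

\begin{proof}
The map becomes regular after finitely many blow-ups with smooth centres. Each fibre of the last blow-up is a projective space. It is sent into a fibre of $X\to Z$, hence to a point. The last blow-up can thus be omitted, and we conclude by induction.
\end{proof}

\subsection*{The endomorphism}
By Lemma~\ref{ext}, applied in both directions, the generic fibres of $f$ are isomorphic to \'etale quotients of Abelian varieties. The same holds for the fibre over an algebraic closure of $\C(Z)$, which is isomorphic as a scheme to a very general fibre. We spread out its Abelian cover and take a Galois closure. This gives a smooth dense Zariski open set $U\subset Z$, over which $f$ is smooth, and a connected finite \'etale Galois cover
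\[
q:P\longrightarrow X_U:=f^{-1}(U),
\]
with group $G$, such that the fibres of $P\to U$ are disjoint unions of Abelian varieties. Let $P\xrightarrow{h}V\to U$ be the Stein factorisation. Then $V\to U$ is finite \'etale. \'Etale locally on $V$, the map $h$ has a section, and so a regular fibrewise group law \cite[Theorem 6.14]{MFK}.

Shrinking $U$, choose a subvariety $T\subset X_U$ which is finite \'etale over $U$. Then $\Sigma:=q^{-1}(T)$ is $G$-invariant and finite \'etale over $V$, of some degree $d\geq1$. Put $m:=d+1\geq 2$, and define
\[
\psi:P\to P,\qquad \psi(y):=y+\sum_{x\in\Sigma,\ h(x)=h(y)}(y-x).
\]
This is a surjective morphism over $V$. It involves no choice of origin, so it commutes with $G$. It therefore descends to a surjective endomorphism $\varphi$ of $X_U$ over $U$, with $\varphi\circ q=q\circ\psi$.

The fixed locus of $\psi$ is given in each fibre by the equation $d\cdot y=\sum x$. It is thus non-empty and finite \'etale over $V$. For a fixed point $s$ and a vector $w$ tangent at $s$ to the fibre of $h$, we have
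\begin{equation}\label{linear}
\psi(s+w)=s+mw.
\end{equation}

\medskip

{\bf Claim 1:} $\varphi$ extends to a finite \'etale map $\varphi:X\to X$.

\begin{proof}
By Lemma~\ref{ext}, $\varphi$ extends to a surjective morphism with $f\circ\varphi=f$. Let $R\geq0$ be its ramification divisor, so that $K_X\sim\varphi^*K_X+R$. For $\ell:=|G|$, the bundle $\ell K_X$ is trivial on the fibres over $U$, so $f_*\mathcal O_X(\ell K_X)\neq0$. There is thus an effective divisor $D\sim\ell K_X+f^*H$, with $H$ sufficiently ample on $Z$. Since $\varphi^*f^*H=f^*H$, we get $D\sim\varphi^*D+\ell R$, and by iteration
\[
D\sim(\varphi^k)^*D+\ell\sum_{i=0}^{k-1}(\varphi^i)^*R\qquad(k\geq1).
\]
If $R\neq0$, the degree of $D$ in a fixed projective embedding is at least $k$ for every $k$, which is absurd. So $\varphi$ is \'etale, and it is finite because $X$ is compact.
\end{proof}

\subsection*{The \'etale cover}
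The group $G$ permutes the connected components of the fixed locus of $\psi$. Let $B$ be one of them, and $G_B$ its stabiliser. Set
\[
Y:=(P\times_VB)/G_B,
\]
for the diagonal action, and write $[y,s]$ for the class of $(y,s)$. Since $G_B$ acts freely on $B$, the projection $Y\to B/G_B$ is an Abelian group scheme, with zero section $[s,s]$ and addition $[y,s]+[y',s]=[y+y'-s,s]$. On the other hand, $[y,s]\mapsto q(y)$ makes $Y$ a connected finite \'etale cover of $X_U$.

\medskip

{\bf Claim 2:} $Y\to X_U$ extends to a finite \'etale cover $u:X'\to X$.

\begin{proof}
Fix $o\in B$, and let $x_0:=q(o)$. As $X$ is smooth, $\pi_1(X_U,x_0)\to\pi_1(X,x_0)$ is onto. By Riemann's existence theorem, it suffices to show that its kernel lies in $\pi_1(Y,[o,o])$. So let $\gamma:[0,1]\to X_U$ be a loop at $x_0$ which is null-homotopic in $X$. We must show that its lift to $Y$ starting at $[o,o]$ is closed.

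Lift $\gamma$ to a path $(y(t),s(t))$ in $P\times_VB$ starting at $(o,o)$. The fibrewise exponential $T_{P/V}|_B\to P\times_VB$ is a covering map. Lifting once more, we can write
\[
y(t)=s(t)+w(t),
\]
where the tangent vector $w(t)$ at $s(t)$ is continuous in $t$, and $w(0)=0$. For $k\geq0$, consider the path
\[
\gamma_k(t):=q\big(s(t)+m^{-k}w(t)\big).
\]
It starts at $x_0$, and $\varphi^k\circ\gamma_k=\gamma$ by \eqref{linear}. By Claim~1, $\varphi^k$ is a covering of the whole of $X$, where $\gamma$ is null-homotopic. Hence $\gamma_k$ is closed:
\[
s(1)+m^{-k}w(1)\in q^{-1}(x_0)\qquad\text{for all }k\geq0.
\]
If $w(1)$ were non-zero, these points would be pairwise distinct for large $k$, since the exponential is injective near $0$. But $q^{-1}(x_0)$ is finite. Thus $w(1)=0$, and $y(1)=s(1)=g\cdot o$ for some $g\in G$. This point lies in both $B$ and $gB$, so $g\in G_B$. Therefore $[y(1),s(1)]=[o,o]$.
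\end{proof}

\subsection*{The group scheme}
We view $Y$ as the open subset $u^{-1}(X_U)$ of the projective manifold $X'$. Since $u$ is finite, $f\circ u$ contracts no rational curve. By Lemma~\ref{ext}, the map $[y,s]\mapsto[s,s]$ extends to a morphism $r:X'\to X'$ over $Z$, and $r\circ r=r$.

Let $Z':=r(X')$, let $f':X'\to Z'$ be induced by $r$, and let $v:=(f\circ u)|_{Z'}$. Then $v\circ f'=f\circ u$, and the inclusion $Z'\subset X'$ is a section of $f'$. Over $U$, the map $f'$ is $Y\to B/G_B$, and $v$ is finite. The first assertion of Theorem~\ref{Main} now follows from:

\medskip

{\bf Claim 3:} $Z'$ is smooth, and $f'$ is an Abelian group scheme.

\begin{proof}
The smoothness of a retract is classical (see \cite{Car}), and is seen as follows. For $z\in Z'$, the differential $dr_z$ is a projector of $T_zX'$. Its rank equals its trace, so is constant on $Z'$, and is $\dim Z'$ as one sees on $Z'\cap Y$. The Zariski tangent space $T_zZ'$ is fixed pointwise by $dr_z$, so has dimension at most $\dim Z'$. Thus $Z'$ is smooth. By Zariski's connectedness theorem, all fibres $X'_z$ of $f'$ are then connected.

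Let $W\subset X'$ be the Zariski open set where $f'$ is smooth. It contains $Y$ and the section $Z'$. The product $W\times_{Z'}X'$ is smooth over $X'$. It is therefore a smooth variety, with $Y\times_{Z'}Y$ as a dense open subset. By Lemma~\ref{ext}, addition and subtraction extend to morphisms over $Z'$:
\[
W\times_{Z'}X'\longrightarrow X',\qquad(x,y)\longmapsto y\pm x.
\]
The identities $(y\pm x)\mp x=y$ persist by density. For $x\in W_z:=W\cap X'_z$, the maps $y\mapsto y\pm x$ are thus automorphisms of the scheme $X'_z$. They preserve $W_z$, because this is the set where the Zariski tangent space of $X'_z$ has dimension $\dim X'-\dim Z'$. The group axioms also persist by density. So $W_z$ is an algebraic group, with neutral element $z$.

By Chevalley's theorem \cite[\S9.2, Theorem 1]{BLR}, its neutral component $W_z^0$ is an extension of an Abelian variety by a connected linear group. This linear group is trivial: otherwise it would contain $\mathbf G_a$ or $\mathbf G_m$, whose closure in $X'_z$ is a rational curve. Hence $W^0_z$ is an Abelian variety. Being compact and open in the connected fibre $X'_z$, it is the whole fibre.
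\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, second assertion]
Suppose that $v$ contracts a curve $C\subset Z'\subset X'$. Let $H$ be ample on $Z$. Since $v^*H$ is big, a multiple of it is linearly equivalent to $L+E$, with $L$ ample and $E$ effective. Then $E\cdot C=-L\cdot C<0$, while $K_{X'}\cdot C=0$ by hypothesis. Put $\Delta:=\varepsilon f'^*E$, with $\varepsilon>0$ rational and so small that $(X',\Delta)$ is klt. We have $(K_{X'}+\Delta)\cdot C<0$. The relative cone theorem \cite[Theorem 3.25]{KM} says that a projective morphism contracting a $(K_{X'}+\Delta)$-negative curve also contracts a rational curve. For $f\circ u$, this is a contradiction.
\end{proof}

\section{Proof of Corollary \ref{cor} and Theorem \ref{main}}

\begin{proof}[Proof of Corollary~\ref{cor}]
The conjectures serve only to give:

\smallskip

$(*)$ If a projective manifold $M$ has no rational curve, then $K_M$ is semi-ample, and a generic fibre $F$ of its Moishezon--Iitaka fibration is an \'etale quotient of an Abelian variety.

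\smallskip

Indeed, $K_M$ is nef by Mori's theorem \cite[Theorem 1.13]{KM}, so semi-ample by Conjecture~\ref{abund}. Then $K_F$ is torsion, and Conjecture~\ref{CY} gives a finite surjection $A\to F$ from an Abelian variety. Its ramification divisor is effective and torsion, hence zero.

Now let $X$ have no rational curve. By $(*)$, the first assertion of Theorem~\ref{Main} applies to its Moishezon--Iitaka fibration $f:X\to Z$. Identify $Z'$ with the zero section of $f':X'\to Z'$, and let $N$ be its normal bundle. By adjunction,
\begin{equation}\label{adj}
K_{Z'}-\det N\sim K_{X'}|_{Z'}\sim_{\mathbf Q}v^*H,\qquad H\text{ ample on }Z.
\end{equation}

Since $Z'\subset X'$ has no rational curve, we can apply $(*)$ a second time, to $Z'$. Let $F$ be a generic fibre of the Moishezon--Iitaka fibration of $Z'$. Then $K_{Z'}|_F$ is torsion, and the universal cover of $F$ is some $\C^e$.

Polarise $f'$ by an ample divisor of $X'$, and pull this family back to $\C^e$. Its period matrix $\tau$ is holomorphic and symmetric, with positive definite imaginary part. By Liouville's theorem, applied to ${}^ta\tau a$ for real vectors $a\neq0$, the matrix $\tau$ is constant. Over $F$, the bundle $N^*\simeq f'_*\Omega^1_{X'/Z'}$ is therefore a flat subbundle of $R^1f'_*\C\otimes\mathcal O$, and so $\det N|_F$ is numerically trivial.

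By \eqref{adj}, $v^*H$ is numerically trivial on $F$, so $v(F)$ is a point. Since $v$ is generically finite and $F$ is generic, $F$ is a point. This means that $Z'$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (I) or (III), and take $f':X'\to Z'$ as in Corollary~\ref{cor}. Under (I), $Z'$ is a point by the definition of weak specialness. Under (III), a Zariski dense entire curve of $X$ lifts to one of $X'$. Its image in $Z'$ is Zariski dense, so $Z'$ is a point by [L]. In both cases $X'$ is an Abelian variety, which is (II).

Conversely, let $X$ be an \'etale quotient of an Abelian variety $A$. It has no rational curve. Choose $w\in T_0A$ tangent to none of the countably many proper Abelian subvarieties. The Zariski closure of $\exp(\C w)$ is an Abelian subvariety, hence is $A$. Projecting to $X$ gives (III).

For (I), note that every finite \'etale cover of $X$ is dominated by an Abelian variety $A'$. Let $A'\dashrightarrow M$ be dominant, with $M$ a projective manifold of dimension $p>0$. Sections of $\ell K_M$ pull back to holomorphic, hence constant, sections of the trivial bundle $(\Omega^p_{A'})^{\otimes\ell}$. The ratio of any two non-zero ones is thus constant. So $h^0(M,\ell K_M)\leq1$ for all $\ell>0$, and $M$ is not of general type.
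\end{proof}

\section{Remarks on the finiteness of $v$}

\begin{remark}
The second assertion of Theorem~\ref{Main} does need a hypothesis. Let $C$ be a smooth projective curve of genus at least $2$, and let $f:C\times C\to Z$ be the Stein factorisation of the difference map to the Jacobian. Then $f$ is birational and contracts the diagonal. Here $f'$ must be an isomorphism, so $v$ is not finite.
\end{remark}

\begin{remark}\label{iitaka}
Nothing is lost by taking $K_X$ semi-ample in the definition of the Moishezon--Iitaka fibration. Suppose only that the natural map $f$ from $X$ to $Z=\operatorname{Proj}\bigoplus_kH^0(X,kK_X)$ is a morphism satisfying the hypotheses of Theorem~\ref{Main}. For $\ell$ sufficiently divisible, $\ell K_X\sim f^*H+D$, where $H$ is ample and $kD$ is the fixed part of $|k\ell K_X|$ for all $k\geq1$. The divisor $D$ is vertical, and it is $f$-nef by the relative cone theorem. By Shokurov's negativity lemma \cite[Lemmas 3.2 and 3.3]{Bi}, such a fixed part is zero. Hence $K_X$ is semi-ample.
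\end{remark}

\end{document}
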